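\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bfr}{{\bf r}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfA}{{\bf A}}
\newcommand{\im}{{\rm i}}
\newcommand{\done}{\hfill\rule{0.5em}{0.5em}\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}
\newtheorem{design}{Design}

\begin{document}

\title{{\bf The Mantel-Haenszel Estimator under Cohort Sampling:
A short proof of asymptotic normality, with one condition fewer}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When controls are sampled from the risk sets of a cohort, the rate
ratio for an exposure can be estimated by the method of Mantel and
Haenszel. Goldstein and Langholz proved that the estimator is
consistent and asymptotically normal, with a consistently estimable
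variance, for general sampling designs and multilevel time dependent
exposures. We give a short, self-contained proof of this result. One
exponential identity supplies all the limits needed, and no martingale
inequality or martingale limit theorem is invoked. The proof also shows
that the Lyapunov condition in the original statement can be deleted.
\end{abstract}

\section{Introduction}
\label{introduction}

The estimator of Mantel and Haenszel (1959) is a standard means of
comparing disease rates between exposed and unexposed subjects. Zhang,
Fujii, and Yanagawa (2000) adapted it to nested case-control studies
with simple random sampling of controls, and Zhang (2000) proved
consistency under several other ways of sampling. Goldstein and Langholz
(2006), which we call GL, treated all the designs of Borgan, Goldstein,
and Langholz (1995) at once, and allowed an exposure with several
levels; see also the journal article Goldstein and Langholz (2007). For
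related work on $2\times2$ tables and two-sample survival data, see Tan
(2019).

The main result of GL, their Theorems 3.1 and 3.2, gives consistency,
asymptotic normality and a consistent variance estimator. Its proof
calls on Lenglart's inequality, on Rebolledo's multivariate functional
central limit theorem with its supplement on optional variations (see
Andersen et al.\ (1993) for both), on a dominated convergence theorem of
Hjort and Pollard (1993), and on the arguments of Aitchison and Silvey
(1958) and Billingsley (1961), which require a uniform bound on the
second derivative of the estimating function.

We prove both theorems from the definition of an intensity, using only
the theorems of Fubini, Lebesgue, L\'evy and Slutsky. There are three
savings. First, the terms of the estimator, of its error and of its
variance estimator are all sums over the failures, and one identity for
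the characteristic function of such a sum handles them all. Second, the
stability condition of GL already forces the summands to be small, so
their Lyapunov condition is not needed. Third, since the estimator is of
least squares type, the estimating function need never be
differentiated.

The second point, Lemma \ref{small}, appears to be new. The other tools
are classical, and we prove the simple cases we use. Lemma
\ref{exponential} is an instance of the method of stochastic
exponentials of Jacod, K{\l}opotowski, and M\'emin (1982); see also
Jacod and Shiryaev (2003, Chapter VIII) and, in discrete time, McLeish
(1974). Proposition \ref{dct} is the theorem of Hjort and Pollard, who
also use dominated convergence in time to verify a Lindeberg condition
for Cox regression. Finding a root by comparing a criterion at three
points is familiar from likelihood theory (Lehmann (1983, Chapter 6)).
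The model, the estimator and the moment identities of Section \ref{model}
are those of GL. Their process level results, including the one for the
baseline hazard, are not treated here.

Consider a cohort ${\cal R}=\{1,\ldots,n\}$ observed on $[0,\tau]$,
$0<\tau\le\infty$. Subject $i$ has an exposure $Z_i(t)$ taking one of
the values $0=\alpha_0<\cdots<\alpha_\eta$, and while at risk fails at
rate $\phi_0^{Z_i(t)}\lambda_0(t)$. The rate ratio $\phi_0\in(0,\infty)$
and the baseline hazard $\lambda_0$ are unknown, and we write
$d\Lambda_0=\lambda_0(t)dt$. If $i$ fails at $t$, a set
$\bfr\subset{\cal R}$ consisting of $i$ and its controls is drawn with
probability $\pi_t(\bfr|i)$, which is taken to be zero when $i$ is not
at risk. Put
$$
A_\bfr^k(t)=\sum_{i:\,Z_i(t)=\alpha_k}\pi_t(\bfr|i),\qquad
\bfA_\bfr=(A_\bfr^0,\ldots,A_\bfr^\eta),\qquad
a_\bfr(t)=a(\bfA_\bfr(t)),
$$
where $a\ge0$ is a fixed Borel function on $[0,\infty)^{\eta+1}$. With
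$\|\bfx\|=\max_k x_k$, we ask only that
\begin{equation}
\label{K}
K(M)=\sup_{\|\bfx\|\le M}a(\bfx)\|\bfx\|<\infty
\quad\mbox{for every $M<\infty$.}
\end{equation}
This covers every continuous $a$, as in GL, and also their canonical
choice $a(\bfx)=(x_0+\cdots+x_\eta)^{-1}$, with $a({\bf 0})=0$.

Let $N_\bfr^j(t)$ count the failures in $(0,t]$ for which the case had
exposure $\alpha_j$ at failure and the set drawn was $\bfr$. For all
$j,k,q$ define
$$
R_{jk}=\sum_\bfr\int_0^\tau a_\bfr A_\bfr^k\,dN_\bfr^j
\quad\mbox{and}\quad
R_{jkq}=\sum_\bfr\int_0^\tau a_\bfr^2A_\bfr^kA_\bfr^q\,dN_\bfr^j .
$$
The second sum, written $[W_{jk},W_{jq}]_\tau$ in GL, enters only the
variance estimator. For $j<k$ fix constants $c_{jk}\ge0$, and for
$\phi>0$ let
$$
G_{jk}(\phi)=\phi^{\alpha_k}R_{jk}-\phi^{\alpha_j}R_{kj}.
$$
The estimator $\hat\phi_n$ is a stationary point of
$\sum_{j<k}c_{jk}G_{jk}^2(\phi)$, so it solves
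\begin{equation}
\label{ee}
{\cal U}_n(\phi)=n^{-1}\sum_{j<k}c_{jk}G_{jk}(\phi)G_{jk}'(\phi)=0.
\end{equation}
For $\eta=1$ and $\alpha_1=1$ this gives the classical ratio
$R_{10}/R_{01}$.

Section \ref{model} writes these statistics as sums over the failures
and computes their compensators. Section \ref{asymptotics} proves
consistency (Theorem \ref{consistency}) and asymptotic normality
(Theorem \ref{normality}). Section \ref{example} shows by example that
the part of the stability condition which replaces the Lyapunov
condition cannot be omitted.

\section{The Counting Process Model}
\label{model}

As in GL, the processes $Z_i(t)$ and $\pi_t(\bfr|i)$ are predictable for
a filtration which records both the cohort history and the sampling, and
sampling does not alter the failure rates. Thus the counting processes
$N_\bfr^j$ have no common jumps, and have intensities
$\phi_0^{\alpha_j}A_\bfr^j(t)\lambda_0(t)$. For a predictable function
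$f(t,j,\bfr)$ set
$$
N_t(f)=\sum_{j,\bfr}\int_0^t f(s,j,\bfr)\,dN_\bfr^j(s),\qquad
\nu_t(f)=\sum_{j,\bfr}\int_0^t
f(s,j,\bfr)\,\phi_0^{\alpha_j}A_\bfr^j(s)\,d\Lambda_0(s),
$$
and drop the subscript when $t=\tau$. The only fact about counting
processes that we use is the defining property of an intensity,
\begin{equation}
\label{intensity}
EN(f)=E\nu(f)\quad\mbox{for all predictable $f\ge0$.}
\end{equation}

For a multiset $\bfv$ of two or three of the levels $0,\ldots,\eta$, let
$$
h_{n,\bfv}(t)=\frac1n\sum_\bfr a_\bfr(t)^{|\bfv|-1}
\prod_{k\in\bfv}A_\bfr^k(t).
$$
Introduce the integrands
$$
f_{jk}(t,l,\bfr)={\bf 1}(l=j)\,a_\bfr(t)A_\bfr^k(t)
\quad\mbox{and}\quad
g_{jk}=\phi_0^{\alpha_k}f_{jk}-\phi_0^{\alpha_j}f_{kj}.
$$
Directly from the definitions,
\begin{equation}
\label{sums}
R_{jk}=N(f_{jk}),\qquad R_{jkq}=N(f_{jk}f_{jq}),\qquad
G_{jk}(\phi_0)=N(g_{jk}),
\end{equation}
and, with integrals over $[0,\tau]$ from now on,
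\begin{equation}
\label{moments}
\frac{\nu(f_{jk})}{n}=\phi_0^{\alpha_j}\int h_{n,jk}\,d\Lambda_0,\qquad
\frac{\nu(f_{jk}f_{pq})}{n}
={\bf 1}(j=p)\,\phi_0^{\alpha_j}\int h_{n,jkq}\,d\Lambda_0.
\end{equation}

\section{Asymptotics of the Estimator}
\label{asymptotics}

We use Conditions 1--3 of GL, stating each where it is first needed.

\begin{condition}
\label{finite}
$\Lambda_0(\tau)<\infty$.
\end{condition}

Let $b=\sum_j\phi_0^{\alpha_j}$. Since $\sum_\bfr A_\bfr^j\le n$, we
have $0\le f_{jk}\le K(n)$ and $\nu(1)\le bn\Lambda_0(\tau)$. So under
Condition \ref{finite} there are almost surely finitely many failures,
and (\ref{intensity}) extends by linearity to bounded complex
predictable $f$.

\begin{lemma}
\label{exponential}
Assume Condition \ref{finite}, and for each $n$ let $f_n$ be real,
bounded and predictable. If $\nu(e^{\im f_n}-1)\to_p z$ for a complex
constant $z$, then $Ee^{\im N(f_n)}\to e^z$.
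\end{lemma}

\noindent{\bf Proof:} For a real, bounded, predictable $f$, consider the
bounded process
$$
L_t=\exp\{\im N_t(f)-\nu_t(e^{\im f}-1)\}.
$$
It is multiplied by $e^{\im f}$ at each failure, and satisfies
$dL_t=-L_t\,d\nu_t(e^{\im f}-1)$ between failures. Hence
$L_\tau-1=N(g)-\nu(g)$ for the bounded predictable function
$g=L_{t-}(e^{\im f}-1)$, and $EL_\tau=1$ by (\ref{intensity}).

Fix $C>|z|$ and take $f=f_n{\bf 1}(\nu_t(1-\cos f_n)\le C)$. As
$\nu_t(1-\cos f_n)$ is adapted, continuous and nondecreasing in $t$,
this $f$ is predictable and $|L_\tau|=\exp\nu(1-\cos f)\le e^C$. As
$\nu(1-\cos f_n)\to_p-{\rm Re}\,z<C$, we have $f\equiv f_n$ with
probability tending to one. Therefore $L_\tau-e^{\im N(f_n)-z}$ tends to
zero in probability, and is bounded uniformly in $n$. Take expectations.
\done

In what follows all processes are jointly measurable, and all limit
functions are nonrandom.

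\begin{condition}
\label{stability}
For each multiset $\bfv$ with $|\bfv|\in\{2,3\}$ there are processes
$\bar h_{n,\bfv}\ge h_{n,\bfv}$ and functions $h_\bfv,\bar h_\bfv$ such
that $h_{n,\bfv}(t)\to_p h_\bfv(t)$ and
$\bar h_{n,\bfv}(t)\to_p\bar h_\bfv(t)$ for almost every $t$, and
$\int\bar h_{n,\bfv}\,d\Lambda_0\to_p\int\bar h_\bfv\,d\Lambda_0<\infty$.
\end{condition}

\begin{proposition}[Hjort and Pollard]
\label{dct}
Let $0\le V_n\le\bar V_n$, with $V_n(t)\to_pV(t)$ and
$\bar V_n(t)\to_p\bar V(t)$ for almost every $t$. If
$\int\bar V_n\,d\Lambda_0\to_p\int\bar V\,d\Lambda_0<\infty$, then
$\int V_n\,d\Lambda_0\to_p\int V\,d\Lambda_0$.
\end{proposition}

\noindent{\bf Proof:} For almost every $t$, the quantity
$E|V_n(t)\wedge\bar V(t)-V(t)|$ is at most $\bar V(t)$ and tends to
zero. By Fubini's theorem and dominated convergence,
$\int(V_n\wedge\bar V)\,d\Lambda_0\to_p\int V\,d\Lambda_0$. Likewise
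$\int(\bar V_n\wedge\bar V)\,d\Lambda_0\to_p\int\bar V\,d\Lambda_0$, and
so the part removed by truncation satisfies
$$
0\le\int(V_n-V_n\wedge\bar V)\,d\Lambda_0
\le\int(\bar V_n-\bar V_n\wedge\bar V)\,d\Lambda_0\to_p0.
$$
\done

In particular, Condition \ref{stability} gives
\begin{equation}
\label{I}
\int h_{n,\bfv}\,d\Lambda_0\to_p I_\bfv,\quad\mbox{where}\quad
I_\bfv=\int h_\bfv\,d\Lambda_0<\infty.
\end{equation}

For asymptotic normality GL assume also, as their Condition 4, that for
some $\delta>0$ and all $j<k$,
\begin{equation}
\label{lyapunov}
n^{-1-\delta/2}\,\nu(f_{jk}^{2+\delta})\to_p0.
\end{equation}
The next lemma makes this unnecessary. By (\ref{K}), a set $\bfr$ can
carry a large weight only if it has a large intensity, and Condition
\ref{stability} limits the product of intensity and squared weight. Let
$$
y_n(t,\bfr)=n^{-1/2}a_\bfr(t)\|\bfA_\bfr(t)\|,
\quad\mbox{so that}\quad 0\le n^{-1/2}f_{jk}\le y_n
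\quad\mbox{for all $j,k$.}
$$

\begin{lemma}
\label{small}
Under Condition \ref{stability}, $\nu(y_n^2)=O_p(1)$ and
$\nu(y_n^2\wedge y_n^3)\to_p0$.
\end{lemma}

\noindent{\bf Proof:} With $D_n=\sum_kh_{n,kkk}$,
\begin{equation}
\label{diagonal}
\sum_\bfr y_n^2\|\bfA_\bfr\|
=\frac1n\sum_\bfr a_\bfr^2\|\bfA_\bfr\|^3\le D_n.
\end{equation}
Since $\sum_j\phi_0^{\alpha_j}A_\bfr^j\le b\|\bfA_\bfr\|$, it follows
from (\ref{I}) that $\nu(y_n^2)\le b\int D_n\,d\Lambda_0=O_p(1)$.

Let $\epsilon_n(t)=\max_\bfr y_n(t,\bfr)$. Using (\ref{K}) when
$\|\bfA_\bfr(t)\|\le M$, and (\ref{diagonal}) otherwise,
$$
\epsilon_n(t)^2\le\frac{K(M)^2}{n}+\frac{D_n(t)}{M}
\to_p\frac1M\sum_kh_{kkk}(t)
$$
for almost every $t$. As $M$ is arbitrary, $\epsilon_n(t)\to_p0$.
Proposition \ref{dct} with $\bar V_n=D_n$ now yields
$\nu(y_n^2\wedge y_n^3)\le b\int(1\wedge\epsilon_n)D_n\,d\Lambda_0\to_p0$.
\done

For the canonical $a$ the lemma is immediate from Condition \ref{finite}
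alone, since then $y_n\le n^{-1/2}$ and $\nu(1)\le bn\Lambda_0(\tau)$.

For $j<k$ and $p<q$ define
\begin{align*}
\Gamma_{jk,pq}={}&\phi_0^{\alpha_j+\alpha_k+\alpha_q}
\{{\bf 1}(j=p)-{\bf 1}(k=p)\}I_{jkq}\\
&+\phi_0^{\alpha_j+\alpha_k+\alpha_p}
\{{\bf 1}(k=q)-{\bf 1}(j=q)\}I_{jkp}.
\end{align*}
Then (\ref{moments}) and (\ref{I}) give
\begin{equation}
\label{g}
\nu(g_{jk})=0\quad\mbox{and}\quad
n^{-1}\nu(g_{jk}g_{pq})\to_p\Gamma_{jk,pq},
\end{equation}
the first because $h_{n,jk}=h_{n,kj}$, the second on multiplying out the
four terms of $g_{jk}g_{pq}$.

\begin{proposition}
\label{limits}
Under Conditions \ref{finite} and \ref{stability}, for all $j,k,q$,
\begin{equation}
\label{lln}
n^{-1}R_{jk}\to_p\phi_0^{\alpha_j}I_{jk}\quad\mbox{and}\quad
n^{-1}R_{jkq}\to_p\phi_0^{\alpha_j}I_{jkq},
\end{equation}
and for all real constants $d_{jk}$,
\begin{equation}
\label{clt}
n^{-1/2}\sum_{j<k}d_{jk}G_{jk}(\phi_0)\to_d{\cal N}(0,s^2),
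\qquad s^2=\sum_{j<k,\,p<q}d_{jk}\Gamma_{jk,pq}d_{pq}.
\end{equation}
\end{proposition}

\noindent{\bf Proof:} Fix a real $u$. By Taylor's theorem there is a
constant $C_u$ such that, for all real $x$,
\begin{align}
|e^{\im ux}-1-\im ux|&\le C_u(|x|\wedge x^2),\label{first}\\
|e^{\im ux}-1-\im ux+u^2x^2/2|&\le C_u(x^2\wedge|x|^3).\label{second}
\end{align}
By (\ref{sums}), the three statistics are $N(f_n)$ for
$$
f_n=n^{-1}f_{jk},\qquad f_n=n^{-1}f_{jk}f_{jq},\qquad
f_n=n^{-1/2}\sum_{j<k}d_{jk}g_{jk}.
$$

In the first two cases $\nu(f_n)$ tends in probability to the claimed
limit, say $\mu$, by (\ref{moments}) and (\ref{I}). Moreover
$|f_n|\wedge f_n^2$ is at most $y_n^2/n$ in the first case, and at most
$y_n^2\wedge y_n^4\le y_n^2\wedge y_n^3$ in the second. So (\ref{first})
and Lemma \ref{small} give $\nu(e^{\im uf_n}-1)\to_p\im u\mu$.

In the third case $\nu(f_n)=0$ and $\nu(f_n^2)\to_ps^2$ by (\ref{g}),
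and $|f_n|$ is at most a constant times $y_n$. So (\ref{second}) and
Lemma \ref{small} give $\nu(e^{\im uf_n}-1)\to_p-u^2s^2/2$.

By Lemma \ref{exponential}, $Ee^{\im uN(f_n)}$ tends to $e^{\im u\mu}$
in the first two cases and to $e^{-u^2s^2/2}$ in the third. L\'evy's
continuity theorem gives the three limits in distribution, and
convergence in distribution to a constant is convergence in probability.
\done

\begin{condition}
\label{nontrivial}
$c_{jk}I_{jk}>0$ for at least one pair $j<k$.
\end{condition}

By a consistent sequence of solutions of (\ref{ee}) we mean positive
random variables $\hat\phi_n$ with $\hat\phi_n\to_p\phi_0$ and
$P({\cal U}_n(\hat\phi_n)=0)\to1$.

\begin{theorem}
\label{consistency}
If Conditions \ref{finite}--\ref{nontrivial} hold, then a consistent
sequence of solutions of (\ref{ee}) exists.
\end{theorem}

\noindent{\bf Proof:} By (\ref{lln}), for each $\phi>0$,
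$$
Q_n(\phi)=n^{-2}\sum_{j<k}c_{jk}G_{jk}^2(\phi)\to_p
\sum_{j<k}c_{jk}I_{jk}^2
(\phi^{\alpha_k}\phi_0^{\alpha_j}-\phi^{\alpha_j}\phi_0^{\alpha_k})^2.
$$
The limit is zero at $\phi_0$ and, by Condition \ref{nontrivial},
positive elsewhere. Let $0<\epsilon<\phi_0/2$. With probability tending
to one, $Q_n(\phi_0)$ is smaller than both $Q_n(\phi_0-\epsilon)$ and
$Q_n(\phi_0+\epsilon)$. Then $Q_n$ has a local minimum within $\epsilon$
of $\phi_0$, where ${\cal U}_n=nQ_n'/2$ vanishes. So take for
$\hat\phi_n$ the zero of the continuous function ${\cal U}_n$ in
$[\phi_0/2,3\phi_0/2]$ nearest to $\phi_0$, choosing the smaller in a
tie, and the value 1 if there is none. \done

To state the limit law, let
$\beta_{jk}=(\alpha_k-\alpha_j)\phi_0^{\alpha_j+\alpha_k-1}I_{jk}$ and
\begin{equation}
\label{sigma}
\gamma=\sum_{j<k}c_{jk}\beta_{jk}^2,\qquad
v^2=\sum_{j<k,\,p<q}c_{jk}\beta_{jk}\Gamma_{jk,pq}\beta_{pq}c_{pq},
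\qquad\sigma^2=\frac{v^2}{\gamma^2}.
\end{equation}
Condition \ref{nontrivial} says that $\gamma>0$. Estimate $I_{jk}$ and
$I_{jkq}$ by
$$
\hat I_{jk}=\frac1n\sum\xi_{\iota\kappa}\,
\hat\phi_n^{-\alpha_\iota}R_{\iota\kappa}
\quad\mbox{and}\quad
\hat I_{jkq}=\frac1n\sum\xi_{\iota\kappa\chi}\,
\hat\phi_n^{-\alpha_\iota}R_{\iota\kappa\chi},
$$
where the sums run over the orderings of $(j,k)$ and of $(j,k,q)$, and
in each sum the $\xi$ are any fixed weights with total one. Let
$\hat\beta_{jk}$, $\hat\Gamma_{jk,pq}$, $\hat\gamma$, $\hat v^2$ and
$\hat\sigma^2$ result from putting $\hat\phi_n$ and $\hat I_\bfv$ in
place of $\phi_0$ and $I_\bfv$.

\begin{theorem}
\label{normality}
Let Conditions \ref{finite}--\ref{nontrivial} hold, and let $\hat\phi_n$
be any consistent sequence of solutions of (\ref{ee}). Then
$$
\sqrt n(\hat\phi_n-\phi_0)\to_d{\cal N}(0,\sigma^2)
\quad\mbox{and}\quad
\sqrt n(\log\hat\phi_n-\log\phi_0)\to_d{\cal N}(0,\sigma^2/\phi_0^2).
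$$
Moreover $\hat\beta_{jk}$, $\hat\Gamma_{jk,pq}$, $\hat\gamma$,
$\hat v^2$ and $\hat\sigma^2$ are consistent for $\beta_{jk}$,
$\Gamma_{jk,pq}$, $\gamma$, $v^2$ and $\sigma^2$.
\end{theorem}

\noindent{\bf Proof:} Write
$G_{jk}(\hat\phi_n)=G_{jk}(\phi_0)+(\hat\phi_n-\phi_0)S_{jk}$, where
$S_{jk}$ is the slope of the chord, or $G_{jk}'(\phi_0)$ if
$\hat\phi_n=\phi_0$. The equation ${\cal U}_n(\hat\phi_n)=0$ then reads,
exactly,
\begin{equation}
\label{exact}
\sqrt n(\hat\phi_n-\phi_0)
\sum_{j<k}c_{jk}\frac{G_{jk}'(\hat\phi_n)}{n}\,\frac{S_{jk}}{n}
=-\sum_{j<k}c_{jk}\frac{G_{jk}'(\hat\phi_n)}{n}\,
\frac{G_{jk}(\phi_0)}{\sqrt n}.
\end{equation}
The function $n^{-1}G_{jk}$ is a combination of two fixed powers of
$\phi$, whose coefficients converge by (\ref{lln}). Since
$\hat\phi_n\to_p\phi_0$, both $n^{-1}S_{jk}$ and
$n^{-1}G_{jk}'(\hat\phi_n)$ therefore tend in probability to
$$
\alpha_k\phi_0^{\alpha_k-1}\phi_0^{\alpha_j}I_{jk}
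-\alpha_j\phi_0^{\alpha_j-1}\phi_0^{\alpha_k}I_{jk}=\beta_{jk}.
$$
So the sum on the left of (\ref{exact}) tends in probability to
$\gamma>0$. By (\ref{clt}) each $n^{-1/2}G_{jk}(\phi_0)$ is $O_p(1)$,
and hence the right side equals
$-n^{-1/2}\sum_{j<k}c_{jk}\beta_{jk}G_{jk}(\phi_0)+o_p(1)$. This tends
in distribution to ${\cal N}(0,v^2)$, by (\ref{clt}) again. Slutsky's
theorem gives the first limit. It gives the second as well, because the
chord of the logarithm from $\phi_0$ to $\hat\phi_n$ has slope tending
in probability to $1/\phi_0$.

Finally, $I_\bfv$ does not depend on the order of its indices, so
(\ref{lln}) gives $\hat I_\bfv\to_pI_\bfv$. The five estimators are
functions of $\hat\phi_n$ and the $\hat I_\bfv$ which, as $\gamma>0$,
are continuous at the limiting values. \done

For a binary exposure, $\eta=1$ and $\alpha_1=1$, formula (\ref{sigma})
reduces to $\sigma^2=(\phi_0^2I_{011}+\phi_0I_{001})/I_{01}^2$, as in
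GL.

\section{An Example}
\label{example}

Section 5 of GL computes $\sigma^2$, with the canonical $a$, for the
full cohort, simple random sampling, matching and counter matching. We
add a design with unbounded weights, which plays no part in the proofs.
It shows that the multisets $\{k,k,k\}$, on which Lemma \ref{small}
rests, cannot be left out of Condition \ref{stability}, even if
(\ref{lyapunov}) is assumed for $j<k$.

\begin{design}
Matching with One Large Stratum. Take $\eta=1$, $a\equiv1$,
$\lambda_0\equiv1$ and $\alpha_1=\phi_0=\tau=c_{01}=1$. All subjects
stay at risk throughout, and fail according to independent Poisson
processes of rate one. There are $m$ strata with one exposed and one
unexposed subject, and one stratum with one exposed and $\ell$ unexposed
subjects, where $n=2m+\ell+1$ and $\ell/\sqrt n\to1$. At each failure
the whole stratum of the case is drawn.
\end{design}

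If $\bfv$ contains the level 0 exactly $d$ times, then
$h_{n,\bfv}=(m+\ell^d)/n$. So Condition \ref{stability} holds for every
$\bfv$ except $\{0,0,0\}$. Conditions \ref{finite} and \ref{nontrivial}
hold, and so does (\ref{lyapunov}), since
$\nu(f_{01}^{2+\delta})=m+\ell$. However, $R_{01}=P_1$ and
$R_{10}=P_2+\ell P_3$, where $P_1,P_2,P_3$ are independent Poisson
variables with means $m+\ell$, $m$ and $1$. Hence
$$
\sqrt n(\hat\phi_n-1)
=\frac{n^{-1/2}(R_{10}-R_{01})}{n^{-1}R_{01}}\to_d2(X+P_3-1),
$$
with $X$ standard normal and independent of $P_3$. The limit has third
cumulant 8, and so is not normal.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Aitchison, J. and Silvey, S. D. (1958). Maximum-likelihood estimation of
parameters subject to restraints. {\it Ann. Math. Statist.} {\bf 29},
813--828.

Andersen, P. K., Borgan, \O., Gill, R. D., and Keiding, N. (1993). {\it
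Statistical Models Based on Counting Processes}. Springer.

Billingsley, P. (1961). {\it Statistical Inference for Markov
Processes}. University of Chicago Press.

Borgan, \O., Goldstein, L., and Langholz, B. (1995). Methods for the
analysis of sampled cohort data in the Cox proportional hazards model.
{\it Ann. Statist.} {\bf 23}, 1749--1778.

Goldstein, L. and Langholz, B. (2006). Cohort sampling schemes for the
Mantel-Haenszel estimator: Extensions to multilevel covariates,
stratified models, and robust variance estimators. arXiv:math/0609333.

Goldstein, L. and Langholz, B. (2007). Cohort sampling schemes for the
Mantel-Haenszel estimator. {\it Scand. J. Statist.} {\bf 34}, 137--154.

Hjort, N. L. and Pollard, D. (1993). Asymptotics for minimisers of
convex processes. Preprint, arXiv:1107.3806.

Jacod, J., K{\l}opotowski, A., and M\'emin, J. (1982). Th\'eor\`eme de
la limite centrale et convergence fonctionnelle vers un processus \`a
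accroissements ind\'ependants: la m\'ethode des martingales. {\it Ann.
Inst. H. Poincar\'e B} {\bf 18}, 1--45.

Jacod, J. and Shiryaev, A. N. (2003). {\it Limit Theorems for Stochastic
Processes}, 2nd ed. Springer.

Lehmann, E. L. (1983). {\it Theory of Point Estimation}. Wiley.

Mantel, N. and Haenszel, W. (1959). Statistical aspects of the analysis
of data from retrospective studies of disease. {\it J. Natl. Cancer
Inst.} {\bf 22}, 719--748.

McLeish, D. L. (1974). Dependent central limit theorems and invariance
principles. {\it Ann. Probab.} {\bf 2}, 620--628.

Tan, Z. (2019). Analysis of odds, probability, and hazard ratios: From 2
by 2 tables to two-sample survival data. arXiv:1911.10682.

Zhang, Z.-Z. (2000). On consistency of Mantel-Haenszel type estimators
in nested case-control studies. {\it J. Japan Statist. Soc.} {\bf 30}.

Zhang, Z.-Z., Fujii, Y., and Yanagawa, T. (2000). On Mantel-Haenszel
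type estimators in simple nested case-control studies. {\it Comm.
Statist. Theory Methods} {\bf 29}.

\endgroup

\end{document}
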